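\documentclass[aps,pre,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Ex}{\mathsf{E}}

\begin{document}
\title{Energy Threshold for Digital Communication with Chaotic Pulse Trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaotic pulse position modulation sends binary data by shifting the pulses of
a train whose intervals are generated by a chaotic map. It needs no clock, but
its reported error rates are worse than those of BPSK, non-coherent FSK and
ideal PPM. In this paper we show that for narrow pulses this loss can be
removed by changing the receiver alone. We keep the original tent-map
modulator and find the exact energy it requires in white Gaussian noise. For
every rational slope $\alpha\in(1,2)$, and for almost every real one, the
threshold is $E_b/N_0=\ln 2+\ln\alpha$, the Shannon limit plus the
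Kolmogorov-Sinai entropy of the generator. It always lies below 1.42\,dB.
Above the threshold, a trellis receiver synchronizes from an unknown state and
decodes with an error probability that vanishes as a power of the duty cycle.
Below it, no receiver can guess a bit, locate a pulse, or tell a frame from
noise. With secret pilot bits the same signal can be both decodable and
undetectable. The results are proved analytically and are asymptotic in the
duty cycle.
\end{abstract}
\maketitle

\section{Introduction}

A simple nonlinear circuit can generate a broadband aperiodic signal, and a
second copy of the circuit can be synchronized to it \cite{Pecora}. These two
facts make chaos a natural candidate for covert communication. They come at a
price. A chaotic generator keeps producing information, and the channel must
deliver this information to the receiver together with the message. The
channel capacity needed for synchronization is therefore at least the
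Kolmogorov-Sinai entropy $h_{KS}$ \cite{Stojanovski,Dmitriev}. This bound does
not say how closely a given chaotic transmitter, with no encoder added to it,
can approach the limit.

Chaotic Pulse Position Modulation (CPPM) was introduced by Rulkov, Sushchik
and their co-workers \cite{Source,Sushchik,Rulkov}. It stores both the chaotic
state and the data in the timing of identical pulses. The method has been
demonstrated over a turbulent laser link \cite{Laser} and extended to pulses
of variable width \cite{Quyen}. These receivers decide on one pulse at a time,
so each pulse must stand well above the noise. In Ref.~\cite{Source} the error
rate was found to be worse than that of BPSK, non-coherent FSK and ideal PPM,
and a low probability of detection was argued from the absence of periodicity.
Pseudo-chaotic time hopping \cite{Maggio} permits Viterbi detection, but it
replaces the chaotic generator by a shift register and uses a frame clock.
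Sequence estimation has also been studied for chaotic amplitude modulation
\cite{Chen,Merhav}.

Results for trees suggest that much better performance is possible. Orthogonal
tree codes reach the Shannon limit $E_b/N_0=\ln2$ \cite{Viterbi}, and a path
hidden in a noisy tree has a sharp detection threshold \cite{Arias}. Gerbino
{\em et al.}\ \cite{Gerbino} modeled chaos by a tree and found that tracking
becomes possible when the Kullback-Leibler divergence per measurement exceeds
the Lyapunov exponent. In all these models different branches are observed
through independent noise. CPPM trains share a single time axis. They cross,
can shadow one another, and can merge again, and the receiver does not know
where the tree is rooted.

In this paper we prove that the CPPM modulator of Ref.~\cite{Source}, with a
tent map of slope $\alpha$ and narrow pulses, has the sharp threshold
\begin{equation}\label{main}
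E_b/N_0=\ln 2+\ln\alpha .
\end{equation}
We construct a self-synchronizing receiver that works at any energy above this
value, and we show that no receiver works below it. The value agrees with the
tree picture. Our contribution is the proof for the actual modulator, which
includes acquisition, loss of synchronization and a small parameter mismatch.
To our knowledge, no CPPM receiver was previously shown to outperform BPSK,
and no matching lower bound was known.

\section{Chaotic Pulse Position Modulation with Sequence Detection}

In this section we describe the signal, the new receiver, and the conditions
on their parameters.

\subsection{Transmitter}

The modulator of Ref.~\cite{Source} emits pulses at the times
$t_n=t_{n-1}+T_n$, where
\begin{equation}
T_n=\Phi_{S_n}(T_{n-1}),\qquad \Phi_b(T)=\alpha(c-|T-c|)+d+mb .
\end{equation}
Here $S_n\in\{0,1\}$ is the data bit, $m>0$ is the modulation depth, $d$ is a
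fixed delay, and $1<\alpha<2$. With $x_n=T_n-c$ and $a=(\alpha-1)c+d$ the map
becomes
\begin{equation}\label{map}
x_n=a-\alpha|x_{n-1}|+mS_n .
\end{equation}
We assume $(2-\alpha)a\ge(\alpha-1)m$, so that both maps send the interval
$I=[a-\alpha(a+m),\,a+m]$ into itself. We also assume that the shortest
interval, $c+\min I$, is positive, and take it as the unit of time. We fix a
constant $T_+$ larger than the longest interval. The initial value $x_0$ is
independent of the data and has a bounded probability density on $I$. The
Lyapunov exponent equals $\ln\alpha$ for any data.

A frame of $N$ pulses is received as
\begin{equation}
Y(t)=\sum_{n=1}^N w_\tau(t-t_n)+\text{noise},\qquad
w_\tau(t)=\sqrt{E/\tau}\;w(t/\tau).
\end{equation}
The noise is white and Gaussian with two-sided spectral density $N_0/2$. The
shape $w$ is supported in $[0,1]$, has bounded variation, and has unit energy.
Thus $E$ is the pulse energy and $\tau$ is the peak duty cycle. We put
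$\gamma=E/N_0$ and let $\tau\to0$ with all other parameters fixed.

It is useful to let the observer know some of the bits in advance. We fix
$0<r\le1$ and assume that any $g$ consecutive bits contain $rg+O(1)$ unknown
ones. The train then produces
\begin{equation}
h=\ln\alpha+r\ln2
\end{equation}
nats per pulse. Ordinary CPPM corresponds to $r=1$ and $\gamma=E_b/N_0$.

\subsection{Receiver}

The receiver samples the matched filter output
\begin{equation}
z(s)=E^{-1}\int w_\tau(t-s)\,Y(t)\,dt
\end{equation}
on a grid of step $\mu\tau$. The signal part of $z(s)$ is at most one, and it
vanishes unless $s$ is within $\tau$ of a pulse. The noise part $\xi(s)$ is a
stationary Gaussian process of variance $1/(2\gamma)$. Its values at times
more than $\tau$ apart are independent.

Let $\hat\Phi_b$ be the receiver's copy of $\Phi_b$. A {\em candidate} is a
sequence of grid times $s_{-1}<s_0<\dots<s_W$ with bits $b_1,\dots,b_W$, whose
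intervals $\Delta_i=s_i-s_{i-1}$ lie in $[1/2,T_+]$ and satisfy
\begin{equation}\label{cand}
|\Delta_i-\hat\Phi_{b_i}(\Delta_{i-1})|\le4\mu\tau .
\end{equation}
If $r<1$, a candidate also carries a guess of its position in the frame, and
its bits must agree with the known ones. A candidate is {\em accepted} if
\begin{equation}\label{test}
\sum_{i\in J}z(s_i)\ge(1-\eps)|J|-\eps L
\end{equation}
for every run $J$ of consecutive indices in $\{1,\dots,W\}$. For each accepted
candidate the receiver outputs the time-stamped bit $(s_{M+1},b_{M+1})$, where
$M=W-L$. Outputs whose stamps differ by less than $1/2$ are merged. The small
constants $\eps,\mu$ and the lengths $L,W=O(\ln(1/\tau))$ are specified below.
No decision is made on an individual pulse, and no decision is fed back.

The search can be carried out on a trellis. Condition (\ref{test}) says that
the cumulative sum \cite{Page} $D_i=\max\{0,D_{i-1}+1-\eps-z(s_i)\}$, with
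$D_0=0$, never exceeds $\eps L$. This recursion is monotone. A forward pass
can therefore keep the smallest $D_i$ for each state $(s_{i-1},s_i)$ and each
depth $i$, and a backward pass can keep the largest $D_i$ that still allows
completion. There are $O(\tau^{-2})$ states per unit time, each with a bounded
number of branches. For $r=1$ the cost is $O(\tau^{-2}\ln(1/\tau))$ operations
per pulse.

\subsection{Parameter limitations}

We allow a mismatch of a fixed fraction of the pulse duration,
\begin{equation}\label{mismatch}
|\hat\Phi_b(T)-\Phi_b(T)|\le\mu\tau,\qquad 1/2\le T\le T_+ .
\end{equation}
Rounding the true times to the grid changes each interval by at most $\mu\tau$.
Since $1+\alpha<3$, any rounded piece of the true train satisfies
(\ref{cand}) and is a candidate.

The slope must also avoid certain resonances. A {\em word} of length $g\ge0$
is a sequence $\omega=(\sigma_0,b_1,\dots,\sigma_{g-1},b_g)$ of signs and
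bits. It defines the affine iteration $y_i=a+\sigma_{i-1}\alpha y_{i-1}+mb_i$,
whose total duration is
\begin{equation}\label{AB}
\sum_{i=1}^g(c+y_i)=A_\omega y_0+B_\omega,\qquad
A_\omega=\sum_{i=1}^g\sigma_0\cdots\sigma_{i-1}\alpha^i .
\end{equation}
For two distinct words we define a polynomial $P_{\omega\omega'}(\alpha)$. It
is $A_\omega-A_{\omega'}$ if their lengths differ, and
$(A_\omega-A_{\omega'})/2$ if their lengths agree but their signs differ.
Otherwise it is
\[
\frac{B_\omega-B_{\omega'}}{m}=\sum_{i=1}^g(b_i-b_i')
\left(1+\sigma_i\alpha+\dots+\sigma_i\cdots\sigma_{g-1}\alpha^{g-i}\right).
\]
In each case $P_{\omega\omega'}$ has integer coefficients and leading
coefficient $\pm1$. The coefficient $i$ places below the leading one is at
most $i+1$ in modulus.

We call $\alpha$ {\em separated} if it is not an algebraic integer and there
is $\rho\in(0,1]$ such that
\begin{equation}\label{sep}
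|P_{\omega\omega'}(\alpha)|\ge\rho^g
\end{equation}
for all distinct words of lengths at most $g$. This is a version of Hochman's
exponential separation condition \cite{Hochman}. Taking $\omega'$ empty gives
$|A_\omega|\ge\rho^g$ for nonempty $\omega$.

\medskip\noindent{\bf Lemma 1.} {\em Every rational $\alpha\in(1,2)$, and
almost every $\alpha\in(1,2)$, is separated.}

\smallskip\noindent{\em Proof.} A fraction with reduced denominator $q\ge2$ is
not a root of a monic integer polynomial. Hence $q^gP_{\omega\omega'}(\alpha)$
is a nonzero integer, and $\rho=1/q$ works.

For the second claim write $P=P_{\omega\omega'}$ and
$f(u)=u^{\deg P}P(1/u)$. Then $|f(0)|=1$, $|f(u)|\le(1-|u|)^{-2}$ in the unit
disc, and $|P(\alpha)|\ge|f(1/\alpha)|$. Fix $1/2<u_0<R<1$. By Jensen's
formula the number of zeros $u_j$ of $f$ in $|u|<R$ is at most some $n_R\ge1$
independent of the words. Dividing out their Blaschke factors and applying
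Harnack's inequality gives $|f(u)|\ge\text{const}\cdot\prod_j|u-u_j|$ for
$|u|\le u_0$. So the set of $u\in[1/2,u_0]$ with $|f(u)|<\rho^g$ has measure
$O(\rho^{g/n_R})$. There are at most $4\cdot16^g$ pairs of words of length at
most $g$. If $\rho^{1/n_R}<1/16$, the Borel-Cantelli lemma gives (\ref{sep})
for all large $g$ and almost every $\alpha\ge1/u_0$. For transcendental
$\alpha$ the finitely many remaining values are nonzero, and we decrease
$\rho$ to include them. Finally we let $u_0\to1$. \hfill$\square$

\medskip
Resonances do occur. Let $\alpha=(1+\sqrt5)/2$, let $m$ be small, and start
near the fixed point on the decreasing branch. The data $110001$ and $001110$
then give intervals that differ by $m(1,1-\alpha,0,-1,\alpha-1,0)$. The two
trains merge exactly and differ in only four pulses, so the probability of
confusing them does not tend to zero with $\tau$.

\section{Performance Analysis and Results}

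The performance is described by two theorems. In both, $\alpha$ is separated
and $\tau$ is sufficiently small.

\medskip\noindent{\bf Theorem 1.} {\em Let $\gamma>h$. The receiver parameters
and a constant $\kappa>0$ can be chosen so that the following holds for every
$N\le\tau^{-\kappa}$ and every data sequence. Let the receiver, knowing
neither $t_0$ nor $x_0$, listen during an interval of length at most $1/\tau$
that contains the frame. Then with probability at least $1-\tau^\kappa$:

(i) every output $(s,b)$ satisfies $|s-t_n|=O(\tau\ln(1/\tau))$ and $b=S_n$
for some $n$;

(ii) every pulse with $W\le n\le N-W$ produces such an output.}

\medskip\noindent{\bf Theorem 2.} {\em Let $\gamma<h$, and let the unknown
bits be independent and equiprobable. Let the observer know $t_0$ and all
parameters of the modulator. There is $\kappa>0$ such that for every
$N\le\tau^{-\kappa}$:

(i) the total variation distance between the law of $Y$ and the law of pure
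noise is at most $\tau^\kappa$;

(ii) any estimate of any unknown bit is wrong with probability at least
$1/2-\tau^\kappa$;

(iii) any time $\hat t(Y)$ lies within $\tau$ of a pulse with probability at
most $\tau^\kappa$.}

\medskip
For $r=1$ the two theorems give Eq.~(\ref{main}). In the proofs, $C$ denotes
constants that do not depend on $\tau$, $N$ or the data. We put
\begin{equation}\label{Ldef}
L=\lfloor c_0\ln(1/\tau)\rfloor,\qquad L_*=\lceil T_+\rceil L+1,\qquad
G=\lceil1/\eps\rceil,
\end{equation}
with $c_0>0$ so small that $(16/\rho)^{L_*}\le\tau^{-1/4}$. Any bound of the
form $e^{-\text{const}\cdot L}$ is then a positive power of $\tau$.

\subsection{Coincidences between pulse trains}

A {\em chain} is a sequence of states $(s_i,y_i)$ with bits $b_i$ such that
\[
s_i-s_{i-1}=c+y_i\in[1/2,T_+],\qquad
y_i=a-\alpha|y_{i-1}|+mb_i+e_i,\qquad |e_i|\le\tau .
\]
Pieces of the true train are chains with $e_i=0$. Candidates are chains with
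$|e_i|\le5\mu\tau$, where we take $\mu\le1/5$. The word of a chain has
$\sigma_i=-1$ if $y_i\ge0$ and $\sigma_i=1$ otherwise. Summing the effects of
the errors in (\ref{AB}) gives
\begin{equation}\label{dur}
s_g-s_0=A_\omega y_0+B_\omega+O(\alpha^g\tau).
\end{equation}
A {\em box} is a set of states of diameter $O(\tau)$.

Let $V$ be a reference train with intervals at least one. A pulse of a chain
is a {\em hit} if it is within $2\tau$ of a pulse of $V$. An {\em anchor} is a
pair of hits at most $G$ steps apart, and its position is that of the later
hit. For a chain with pulses $1,\dots,g$, the {\em last anchor} is the largest
such position $j$, with $j=0$ if there is none. The hits after $j$ are more
than $G$ steps apart, so there are at most $\eps g+1$ of them.

\medskip\noindent{\bf Lemma 2.} {\em To each pulse $v$ of $V$ one can attach
at most $C$ values $y^*$ such that the state of any chain at an anchor lies
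within $C\tau$ of one of the points $(v,y^*)$.}

\smallskip\noindent{\em Proof.} Let the two hits be on $v'<v$, and let
$\omega$ be the word between them. There are boundedly many choices of $v'$
and $\omega$. By (\ref{dur}) and $|A_\omega|\ge\rho^G$, the value of $y$ at
the first hit is within $C\tau$ of $(v-v'-B_\omega)/A_\omega$. Let $y^*$ be
the image of this number under the affine iteration $\omega$. \hfill$\square$

\medskip
We call these $C\tau$-neighborhoods {\em anchor boxes}. Next, let $\Bad$ be
the set of real $y$ for which $|y|\le\tau^{1/2}$, or
\begin{equation}\label{bad}
|(A_\omega-A_{\omega'})y+B_\omega-B_{\omega'}|\le\tau^{1/2}
\end{equation}
for two distinct words of lengths at most $L_*$. Words with the same sign
sequence contribute nothing, because $m\rho^{L_*}>\tau^{1/2}$. Every other
pair contributes an interval of length at most $2\tau^{1/2}\rho^{-L_*}$. The
measure of $\Bad$ is therefore at most $C\tau^{1/4}$.

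\medskip\noindent{\bf Lemma 3.} {\em Let a box contain a state with
$y\notin\Bad$. All chains of length at most $L_*$ that start in this box and
end within $2\tau$ of a given time have the same word.}

\smallskip\noindent{\em Proof.} For two such chains, (\ref{dur}) bounds the
left side of (\ref{bad}) by $C\alpha^{L_*}\tau\le C\tau^{3/4}$. Since
$y\notin\Bad$, the words cannot differ. \hfill$\square$

\medskip
We call the transmitted train {\em regular} if it has three properties.

(a) No $x_n$, $0\le n\le N$, lies in $\Bad$.

(b) No value $y^*$ that Lemma 2 attaches to this train lies in $\Bad$.

(c) There are no $n_0<n_1<n_2$ with $n_2-n_1\ge2$ for which the gaps
$\Delta=t_{n_1}-t_{n_0}$ and $\Delta'=t_{n_2}-t_{n_1}$ are at most $T_++1$ and
satisfy $|\Delta'-\Phi_b(\Delta)|\le13\tau$ for some $b$.

\medskip\noindent{\bf Lemma 4.} {\em For any data, the train is regular with
probability at least $1-CN\tau^{1/4}$.}

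\smallskip\noindent{\em Proof.} We first bound the density of $x_n$. For a
piecewise affine interval map with finitely many pieces and slopes of modulus
$\lambda>2$, the transfer operator $\mathcal L$ obeys the Lasota-Yorke
inequality \cite{LY},
\[
\operatorname{Var}(\mathcal Lf)\le(2/\lambda)\operatorname{Var}f+K\|f\|_1 ,
\]
where $K$ depends on the map. Fix $l$ with $\alpha^l>2$, and apply this to the
$2^l$ compositions of $l$ maps (\ref{map}). Starting from a constant density,
the variation stays bounded at all multiples of $l$. Each further step
multiplies the supremum by at most $2/\alpha$. The density of $x_0$ is
dominated by a constant, so the density of $x_n$ is at most $C$ for all $n$
and all data. This handles (a).

For (b), let $v'=t_{n'}$ and $v=t_n$, and fix the true word $\omega_0$ between
them. There are boundedly many choices of $\omega_0$. Then $y^*$ is an affine
function of $x_{n'}$ with slope of modulus at least $|A_{\omega_0}/A_\omega|$,
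which is bounded away from zero. Thus $y^*\in\Bad$ has probability at most
$C\tau^{1/4}$.

For (c), fix the true word from $n_0$ to $n_2$ and the branch of $\Phi_b$.
Then $\Delta'-\Phi_b(\Delta)$ is affine in $x_{n_0}$. The slope of $\Delta'$
is a polynomial in $\alpha$ of degree $n_2-n_0$ with leading coefficient
$\pm1$. The slope of $\Phi_b(\Delta)$ has the smaller degree $n_1-n_0+1$.
Their difference is nonzero because $\alpha$ is not an algebraic integer. Only
boundedly many cases occur, so each $n_0$ contributes a probability of at most
$C\tau$. \hfill$\square$

\subsection{Reception above the threshold}

We now prove Theorem 1. We fix a regular train, take it as the reference $V$,
and estimate probabilities over the noise. We set
\begin{equation}
\eps=\frac{\gamma-h}{64(10\gamma+1)},\qquad
M_0=\max\left\{L,\left\lceil\frac{10\ln(1/\tau)}{\gamma-h}\right\rceil\right\},
\qquad W=M_0+2L ,
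\end{equation}
so that $\eps<1/640$ and $M=M_0+L$. We also set $\mu=\delta\alpha^{-k}$, where
the constants $\delta$ and $k$ are chosen below. In this subsection all chains
have $|e_i|\le5\mu\tau$.

{\em Counting the candidates.} Divide the state plane into cells of size
$\delta\tau$ in $s$ and $\mu\tau$ in $y$. A {\em tube} is the set of chains of
a given length with prescribed bits and prescribed cells at steps
$0,k,2k,\dots$. Below, $C_1$ denotes a sufficiently large constant that
depends on $\alpha$ only.

Two chains with the same bits satisfy
$|y_i-y_i'|\le\alpha|y_{i-1}-y_{i-1}'|+10\mu\tau$. If they start in one cell,
then for $i\le k$ their values of $y$ differ by $O(\delta\tau\alpha^{i-k})$
and their times by $O(\delta\tau)$, with constants depending on $\alpha$ only.
Hence the $i$-th pulses of a tube lie in an interval of length
$C_1\delta\tau$. Also, for given bits, a cell has at most $C_1\alpha^k$
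successors after $k$ steps.

Two chains with the same word satisfy
$|y_{i-1}-y_{i-1}'|\le(|y_i-y_i'|+10\mu\tau)/\alpha$. If they end in one cell
after $k$ steps, then their initial values of $y$ differ by $O(\mu\tau)$.
Their initial times differ by $\delta\tau+O(k\mu\tau)=O(\delta\tau)$, since
$k\alpha^{-k}$ is bounded. Hence, for a given word, a cell has at most $C_1$
predecessors.

Choose $k$ with $C_1^{1/k}\le e^\eps$, and fix a guess of the position in the
frame. The chains of length $g$ that start in a given box are then covered by
at most
\begin{equation}\label{count1}
C\,2^{rg}(C_1\alpha^k)^{g/k}\le Ce^{(h+\eps)g}
\end{equation}
tubes. The chains of length $L$ that start in a given anchor box and have
their last anchor at $j$ are covered by at most
\begin{equation}\label{count2}
CL\,e^{h(L-j)+\eps L}
\end{equation}
tubes. For $j=0$ this follows from (\ref{count1}). For $j>0$, Lemma 2 places
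the state at step $j$ in one of at most $CL$ boxes. By property (b) and Lemma
3, that box determines the word up to step $j$. This leaves at most $C$ cells
at the last multiple of $k$ not exceeding $j$. From there we count backward,
which gives a factor $C_1^{j/k}$, and forward, which gives a factor
$C2^{r(L-j)}(C_1\alpha^k)^{(L-j)/k}$. The product is bounded by
(\ref{count2}).

{\em Noise in a tube.} Since $w$ has bounded variation,
$\Ex(\xi(s)-\xi(s'))^2\le C|s-s'|/\tau$. The Sudakov-Fernique inequality
\cite{Adler} says that a centered Gaussian process with smaller mean square
increments has a smaller expected supremum. Comparison with Brownian motion
bounds the expected supremum of $\xi$ over an interval of length
$C_1\delta\tau$ by a constant times $\sqrt\delta$. We choose $\delta\le1/5$ so
small that this is at most $\eps$, and that the signal part of $z$ is at least
$1-\eps/2$ within $\mu\tau$ of a pulse.

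By the Borell-TIS inequality \cite{Adler}, the supremum of a bounded centered
Gaussian process with variances at most $v$ exceeds its mean by $u$ with
probability at most $e^{-u^2/2v}$. For a run $J$ of $\ell$ pulses in a given
tube we have $v=\ell/(2\gamma)$, and so
\begin{equation}\label{tail}
\Pr\Big\{\sup_{\rm tube}\sum_{i\in J}\xi(s_i)\ge\eps\ell+u\Big\}
\le e^{-\gamma u^2/\ell},\qquad u>0 .
\end{equation}

{\em The true train is accepted.} A run of $\ell$ rounded true pulses violates
(\ref{test}) only if its noise sum is below $-\eps\ell/2-\eps L$. This has
probability at most
$\exp[-\gamma(\eps\ell/2+\eps L)^2/\ell]\le e^{-2\gamma\eps^2L}$. Hence part
(ii) of the theorem fails with probability at most $NWe^{-2\gamma\eps^2L}$.

{\em Acquisition.} Suppose that an accepted candidate has no anchor among its
first $M_0$ pulses. It has at most $\eps M_0+1$ hits there. By (\ref{test})
its noise sum is at least $(1-4\eps)M_0$, so (\ref{tail}) applies with
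$u=(1-5\eps)M_0$. There are at most $C\tau^{-3}$ initial cells and at most
$N\le1/\tau$ guesses of position. By (\ref{count1}), the probability that such
a candidate exists is at most
\[
C\tau^{-4}e^{(h+\eps)M_0-\gamma(1-10\eps)M_0}
=C\tau^{-4}e^{-63(\gamma-h)M_0/64}\le C\tau^5 .
\]

{\em Tracking.} Call three consecutive hits a {\em lock}, positioned at the
third hit. Suppose that in an accepted candidate an anchor is followed by $L$
pulses that contain no lock. Let $j$ be the last anchor of these $L$ pulses,
and put $\ell=L-j$. There are two cases.

If $\ell\ge L/32$, we apply (\ref{test}) to the last $\ell$ pulses. They
contain at most $\eps L+1$ hits, so (\ref{tail}) applies with
$u=\ell-5\eps L$. Multiplying by (\ref{count2}) gives
\[
CL\,e^{h\ell+\eps L-\gamma(\ell-10\eps L)}\le CL\,e^{-(\gamma-h)L/64}.
\]

If $\ell<L/32$, we apply (\ref{test}) to all $L$ pulses. They contain at most
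$2L/3+2$ hits, so (\ref{tail}) applies with $u=L/4$. Multiplying by
(\ref{count2}) gives
\[
CL\,e^{hL/32+\eps L-\gamma L/16}\le CL\,e^{-(\gamma-h)L/64}.
\]

We sum over at most $CN$ anchor boxes, $N$ guesses of position and $L+1$
values of $j$. Except with probability $CN^2L^2e^{-(\gamma-h)L/64}$, every
anchor at a position $i\le M$ of an accepted candidate is followed by a lock
at a position in $(i,i+L]$.

{\em Decoding.} Exclude the two failures above, and take any accepted
candidate. It has an anchor by step $M_0$ and hence a lock by step $M$. Let
$i$ be the last lock with $i\le M$. A lock contains an anchor at the same
position, so there is another lock $i'$ with $M<i'\le i+L$.

The three true pulses hit by a lock have gaps that satisfy
$|\Delta'-\Phi_b(\Delta)|\le(4+4\alpha+1)\tau\le13\tau$. By property (c) the
last two of them are consecutive. The candidate's states at $i$ and $i'$ are
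therefore within $O(\tau)$ of true states $(t_n,x_n)$ and $(t_{n'},x_{n'})$,
with $n'-n\le L_*$. By property (a) and Lemma 3, the candidate from $i$ to
$i'$ has the same word as the true train from $n$ to $n'$. In particular,
their bits agree. Backward iteration of a common word is contracting, so their
intervals differ by $O(\tau)$ and their times by $O(L\tau)$. Since
$i<M+1\le i'$, this proves part (i).

All the failure probabilities, including that of Lemma 4, are at most $CN^2$
times a positive power of $\tau$. A sufficiently small $\kappa$ completes the
proof of Theorem 1. \hfill$\square$

\subsection{Reception below the threshold}

To prove Theorem 2 we use a truncated second moment of the likelihood ratio,
a standard tool for sharp detection thresholds \cite{Reeves}. We set
\[
\theta=\min\{r\ln2,\;h-\gamma\},\qquad \eps=\min\{1,\;\theta/(8\gamma)\}.
\]
Let $P_0$ and $\Ex_0$ refer to pure noise. The likelihood ratio of a set of
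pulses $U$ is $\Lambda_U=\prod_{t\in U}e^{2\gamma z(t)-\gamma}$. For two sets,
each with spacing at least one, the Gaussian integral gives
\begin{equation}\label{pair}
\Ex_0\Lambda_U\Lambda_V\le\exp(2\gamma\cdot\#\{\text{hits of $U$ on $V$}\}).
\end{equation}
The law $P_1$ of the received signal has density $\Lambda=\Ex_U\Lambda_U$,
where the average is over $x_0$ and the unknown bits.

Let $\chi_U$ be the indicator of the event that $U$ is regular and that
$\sum_{n\in J}z(t_n)\le|J|+\eps L$ for every run $J$ of at most $L$ pulses.
When $U$ is the transmitted train, $\chi_U=0$ with probability
\[
p\le CN\tau^{1/4}+NLe^{-\gamma\eps^2L}.
\]
When $\chi_U=1$, the factor of $\Lambda_U$ belonging to such a run is at most
\begin{equation}\label{trunc}
e^{\gamma|J|+2\gamma\eps L}.
\end{equation}
For independent trains $U$ and $V$ define
\[
\Xi=\Ex_{U,V}\Ex_0\big[\chi_U\Lambda_U\Lambda_V\,
{\bf1}\{U\text{ has a hit on }V\}\big].
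\]
We shall bound $\Xi$ uniformly for fixed $V$. At the cost of a constant factor
we may take $x_0$ uniform on $I$.

{\em The pattern of hits.} We cover the hits of $U$ from right to left. If the
last uncovered hit has index $n\ge L$, we form the window $(n-L,n]$ and
continue. Otherwise we stop and call this index $n_0$, with $n_0=0$ if no hit
remains. This produces disjoint windows that end at hits $n_1<\dots<n_\nu$.
Let $j_i\in\{0,\dots,L\}$ be the last anchor of the $i$-th window, counted
from its beginning. The numbers $n_0$, $n_i$ and $j_i$ form the {\em pattern}
of $U$.

We apply (\ref{trunc}) to the first $j_i$ pulses of each window, and
(\ref{pair}) to all remaining pulses. The latter contain at most
$n_0+\nu(\eps L+1)$ hits. Thus
\begin{equation}\label{weight}
\Ex_0[\chi_U\Lambda_U\Lambda_V]\le e^{2\gamma n_0}
\prod_{i=1}^\nu e^{\gamma j_i+4\gamma\eps L+2\gamma}.
\end{equation}

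{\em The probability of a pattern.} Let $\Fil_n$ be the partition of trains
according to $S_1,\dots,S_n$ and the dyadic subinterval of $I$ that contains
$x_0$ and has length in $(\tau\alpha^{-n}/2,\tau\alpha^{-n}]$. These
partitions are nested. Within one atom of $\Fil_n$ the value $x_l$ varies by
at most $\tau\alpha^{l-n}$ for $l\le n$, so the states $(t_n,x_n)$ form a box.
If the atom contains a regular train, then $|x_l|>\tau^{1/2}$ along that
train. All trains of the atom then share the same word up to step $n$.

Let $H(n,j)$ be the union of the atoms of $\Fil_n$ that contain a regular
train with a hit at $n$ and with last anchor $j$ in the window $(n-L,n]$. We
claim that
\begin{equation}\label{cost}
\Pr\{H(n,j)\mid\Fil_{n-L}\}\le CL^2\,2^{-rL}\alpha^{-j}.
\end{equation}
Fix an atom of $\Fil_{n-L}$. We may assume that it contains a regular train.
At most $CL$ pulses of $V$ are within reach of the window. By Lemma 3, the hit
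at $n$ leaves at most $CL$ possible words in the window. For each word,
$x_{n-L+j}$ is an affine function of $x_0$ with slope $\pm\alpha^{n-L+j}$. If
$j>0$, Lemma 2 confines $x_{n-L+j}$ to at most $CL$ intervals of length
$C\tau$. Hence $x_0$ lies in at most $CL\alpha^{L-j}$ of the dyadic intervals
used by $\Fil_n$. For $j=0$ the same count holds trivially. Each resulting
atom has conditional probability at most $C2^{-rL}\alpha^{-L}$, which proves
(\ref{cost}).

If $n_0>0$, let $H_0$ be the union of the atoms of $\Fil_{n_0}$ that contain a
train with a hit at $n_0$. On $H_0$, the time
$t_{n_0}=t_0+A_\omega x_0+B_\omega$ is within $C\tau$ of one of at most $CL$
pulses of $V$. There are at most $4^L$ words, and $|A_\omega|\ge\rho^L$. Since
$\gamma<\ln4$, the choice of $c_0$ gives
\begin{equation}\label{first}
e^{2\gamma n_0}\Pr\{H_0\}\le CL(64/\rho)^L\tau\le CL\tau^{1/2}.
\end{equation}
If $n_0=0$, let $H_0$ be the whole space.

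{\em Summation.} A regular train with a given pattern belongs to $H_0$ and to
every $H(n_i,j_i)$. Each of these events is determined before the next window
begins, so the bounds (\ref{cost}) multiply. For $0\le j\le L$ we have
\[
(\gamma-\ln\alpha)j-rL\ln2\le-\theta L .
\]
By (\ref{weight}) and (\ref{cost}), each window therefore contributes a factor
of at most $CL^2e^{-\theta L/2}$. The sum of this factor over $n_i$ and $j_i$
is at most $\zeta=CNL^3e^{-\theta L/2}$, which is less than $1/2$ when
$\kappa$ is small. Summing over all nonempty patterns and using (\ref{first}),
we obtain
\begin{equation}\label{Xi}
\Xi\le C\left[\frac{1+CL^2\tau^{1/2}}{1-\zeta}-1\right].
\end{equation}
For small $\kappa$, both $\Xi$ and $p$ are bounded by a fixed positive power
of $\tau$, uniformly in $N\le\tau^{-\kappa}$.

{\em Conclusion.} Put $\tilde\Lambda=\Ex_U\chi_U\Lambda_U\le\Lambda$. Then
$\Ex_0\tilde\Lambda=1-p$. Pairs of trains without hits contribute at most one
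to the second moment, so $\Ex_0\tilde\Lambda^2\le1+\Xi$. Hence
\[
\Ex_0|\Lambda-1|\le p+\sqrt{\Xi+2p}.
\]
After decreasing $\kappa$, this proves part (i).

For part (ii), add the bit in question to the known bits. This does not change
$r$. By part (i), the laws of $Y$ for the two values of the bit are both within
$\tau^\kappa$ of $P_0$. They are thus within $2\tau^\kappa$ of each other, and
any test between them errs with probability at least $1/2-\tau^\kappa$.

For part (iii), let $U$ be the transmitted train, and draw $V$ from the
posterior distribution, independently of $U$ given $Y$. The triple $(U,V,Y)$
has density $\Lambda_U\Lambda_V/\Lambda$ with respect to the product of the
two priors and $P_0$. Therefore
\[
\Pr\{U\text{ has a hit on }V\}\le p+P_1\{\Lambda<1/2\}+2\Xi
\le p+\Ex_0|\Lambda-1|+2\Xi .
\]
Suppose that $\hat t(Y)$ is within $\tau$ of a pulse of $U$ with probability
$q$. By Jensen's inequality it is within $\tau$ of pulses of both $U$ and $V$
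with probability at least $q^2$, and in that case $U$ has a hit on $V$. So $q$
is also bounded by a positive power of $\tau$. A final decrease of $\kappa$
completes the proof of Theorem 2. \hfill$\square$

\subsection{Comparison with other schemes}

For $r=1$ the receiver uses neither the frame length nor the pulse numbers.
Its outputs near $t_n$ depend only on $O(W)$ neighboring pulses, and the
density bound behind Lemma 4 is uniform in $n$. Applying the proof of Theorem
1 to these pulses shows that, in an infinite stream, the probability of a
wrong, missing or spurious output near any pulse $n\ge W$ is at most
$\tau^\kappa$. Errors therefore do not accumulate. If absolute numbering is
needed, a frame can begin with $W-1$ zeros followed by a one.

The error probabilities of BPSK, ideal PPM and non-coherent FSK are fixed
positive functions of $E_b/N_0$. For example, BPSK needs about 9.6\,dB and
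ideal PPM about 12.6\,dB to reach $10^{-5}$. By Theorem 1, CPPM with
sufficiently narrow pulses reaches any prescribed error rate at any
$E_b/N_0>\ln(2\alpha)$. In this regime the ranking found in
Ref.~\cite{Source} is reversed. The threshold is $-0.20$\,dB for $\alpha=1.3$
and $-1.03$\,dB for $\alpha=1.1$, and it tends to the Shannon limit of
$-1.59$\,dB as $\alpha\to1$. The gain arises because the modulator is itself
an error-correcting code: one changed bit displaces the later pulses.

The theorems also settle the cost of the Kolmogorov-Sinai entropy, which was
judged insignificant at the operating point of Ref.~\cite{Source}. With the
best receiver, it accounts for the entire gap to the Shannon limit. That gap
equals $10\log_{10}(1+h_{KS}/\ln2)$\,dB, where $h_{KS}=\ln\alpha$. As
$r\to0$, the threshold energy per pulse tends to $N_0h_{KS}$, so the entropy
bound for synchronization \cite{Stojanovski} is approached with no added
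encoder.

Finally, the two theorems together give a guarantee of low probability of
detection. Let a fraction $1-r$ of the bits be random pilots shared only with
the intended receiver, and let the message bits be independent and
equiprobable. Choose
\begin{equation}
\ln\alpha+r\ln2<\gamma<\ln\alpha+\ln2 .
\end{equation}
The intended receiver decodes by Theorem 1. To an interceptor all bits are
unknown, so Theorem 2 applies with $r=1$. The interceptor cannot detect the
frame, even with the same signal-to-noise ratio and full knowledge of the
modulator. The key costs $(1-r)/r$ bits per message bit, which can be made
arbitrarily small. Some limit on the frame length is unavoidable, by the
square root law of covert communication \cite{Bash}. Covert coding with
conventional PPM is treated in Ref.~\cite{Bloch}.

These results have several limitations. ($i$) They are asymptotic, and the
exponent $\kappa$ given by the proofs is small. We claim no numerical gain at
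the duty cycle $\tau=1/24$ used in the experiment of Ref.~\cite{Source}.
($ii$) The receiver needs a matched filter and far more computation than a
threshold demodulator. ($iii$) The tolerance (\ref{mismatch}) scales with the
pulse duration, whereas that of the original demodulator scales with $m$.
($iv$) The behavior exactly at $\gamma=h$ is left open. Within these limits,
Eq.~(\ref{main}) is the least energy per bit at which the original CPPM signal
can be received.

\begin{thebibliography}{99}
\bibitem{Pecora} L.~M. Pecora and T.~L. Carroll, Phys. Rev. Lett. {\bf 64},
821 (1990).
\bibitem{Stojanovski} T. Stojanovski, L. Kocarev, and R. Harris, IEEE Trans.
Circuits Syst. I {\bf 44}, 1014 (1997).
\bibitem{Dmitriev} A.~S. Dmitriev, G.~A. Kassian, A.~D. Khilinsky, and M.
Hasler, arXiv:nlin/0205029.
\bibitem{Source} N.~F. Rulkov, M.~M. Sushchik, L.~S. Tsimring, A.~R.
Volkovskii, H.~D.~I. Abarbanel, L. Larson, and K. Yao, {\em Digital
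Communication Using Chaotic Pulse Generators}, arXiv:chao-dyn/9908015.
\bibitem{Sushchik} M. Sushchik, N. Rulkov, L. Larson, L. Tsimring, H.
Abarbanel, K. Yao, and A. Volkovskii, IEEE Commun. Lett. {\bf 4}, 128 (2000).
\bibitem{Rulkov} N.~F. Rulkov, M.~M. Sushchik, L.~S. Tsimring, and A.~R.
Volkovskii, IEEE Trans. Circuits Syst. I {\bf 48}, 1436 (2001).
\bibitem{Laser} N.~F. Rulkov, M.~A. Vorontsov, and L. Illing, Phys. Rev. Lett.
{\bf 89}, 277905 (2002).
\bibitem{Quyen} N.~X. Quyen, V.~V. Yem, and T.~M. Hoang, Abstr. Appl. Anal.
{\bf 2012}, 835304 (2012).
\bibitem{Maggio} G.~M. Maggio, N. Rulkov, and L. Reggiani, IEEE Trans.
Circuits Syst. I {\bf 48}, 1424 (2001).
\bibitem{Chen} B. Chen and G.~W. Wornell, IEEE Trans. Commun. {\bf 46}, 881
(1998).
\bibitem{Merhav} N. Merhav, arXiv:2308.00506.
\bibitem{Viterbi} A.~J. Viterbi, IEEE Trans. Commun. Technol. {\bf 15}, 238
(1967).
\bibitem{Arias} E. Arias-Castro, E.~J. Cand\`es, H. Helgason, and O. Zeitouni,
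Ann. Statist. {\bf 36}, 1726 (2008).
\bibitem{Gerbino} F. Gerbino, G. Giachetti, P. Le Doussal, and A. De Luca,
arXiv:2501.00547.
\bibitem{Page} E.~S. Page, Biometrika {\bf 41}, 100 (1954).
\bibitem{Hochman} M. Hochman, Ann. of Math. {\bf 180}, 773 (2014).
\bibitem{LY} A. Lasota and J.~A. Yorke, Trans. Amer. Math. Soc. {\bf 186}, 481
(1973).
\bibitem{Adler} R.~J. Adler and J.~E. Taylor, {\em Random Fields and Geometry}
(Springer, New York, 2007), Chap.~2.
\bibitem{Reeves} G. Reeves, J. Xu, and I. Zadik, arXiv:1903.05046.
\bibitem{Bash} B.~A. Bash, D. Goeckel, and D. Towsley, IEEE J. Sel. Areas
Commun. {\bf 31}, 1921 (2013).
\bibitem{Bloch} M.~R. Bloch and S. Guha, {\em Optimal covert communications
using pulse-position modulation}, in Proc. IEEE Int. Symp. Inf. Theory (2017).
\end{thebibliography}
\end{document}
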